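\documentclass[12pt]{amsart}

\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stable solutions and one test function]{Stable solutions for the half-Laplacian in $\R^3$:\\ a proof with one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Figalli and Serra that bounded stable solutions of
\[ (-\Delta)^{1/2}u+f(u)=0\qquad\mbox{in }\R^3, \]
with $f$ H\"older continuous, are monotone functions of one variable. We test stability with $\zeta^2|\partial_e u|$, where $\zeta$ is a doubly logarithmic cutoff. The resulting error term $Q$ satisfies $Q\le\eps(1+\sqrt Q)$, with $\eps\to0$ as $\zeta\to1$, and so it tends to zero. No preliminary energy estimate, covering lemma, or iteration is needed.
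\end{abstract}

\maketitle

\section{Introduction}

\subsection{De Giorgi conjecture and stable solutions}
De Giorgi conjectured that bounded solutions of $-\Delta u=u-u^3$ in $\R^d$ which increase in one direction depend on a single variable when $d\le8$. This was shown for $d=2$ by Ghoussoub and Gui \cite{GG}, and for $d=3$ by Ambrosio and Cabr\'e \cite{AC}. The limits of such a solution in the monotone direction are stable solutions in $\R^{d-1}$, so one is led to classify these. In $\R^3$ this was achieved recently in \cite{LLW,CFF}, and the preprint \cite{OAI} announces the result in $\R^7$.

\subsection{Boundary reactions and the half-Laplacian}
The same questions arise for
\begin{equation}\label{eq}
(-\Delta)^{1/2}u+f(u)=0,\quad |u|\le1\qquad\mbox{in }\R^d,
\end{equation}
which is a nonlinear Neumann condition for the harmonic extension of $u$ to $\R^{d+1}_+=\R^d\times(0,\infty)$. We write
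\begin{align*}
(-\Delta)^{1/2}u(x)&=c_d\,\mathrm{p.v.}\!\int_{\R^d}\frac{u(x)-u(z)}{|x-z|^{d+1}}\,dz,\\
[\xi]^2&=\frac{c_d}2\iint_{\R^d\times\R^d}\frac{|\xi(x)-\xi(z)|^2}{|x-z|^{d+1}}\,dx\,dz,
\end{align*}
with the usual constants, so that $c_1=\pi^{-1}$ and $c_3=\pi^{-2}$. Another normalization only multiplies $f$ by a constant.

One-dimensional symmetry for \eqref{eq} is due to Cabr\'e and Sol\`a-Morales \cite{CSM} for stable solutions in $\R^2$, and to Cabr\'e and Cinti \cite{CC} for minimizers and monotone solutions in $\R^3$. Figalli and Serra \cite{FS} then classified stable solutions in $\R^3$. Combined with work of Savin \cite{Sav}, their theorem gives the De Giorgi conjecture for the half-Laplacian in $\R^4$.

\subsection{The meaning of stability}\label{sect:stab}
The standard definition is the following.
\begin{enumerate}
\item[(S)] For every $\xi\in C^2_c(\R^d)$ one has $[\xi]^2+\int f'(u)\xi^2\,dx\ge0$.
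\end{enumerate}
Here it is understood that the equation can be linearized, that is, $f'(u)\in L^1_{\rm loc}$ and $\nabla(f(u))=f'(u)\nabla u$ in the sense of distributions. This is automatic when $f$ is Lipschitz.

A H\"older function $f$ may have no derivative, and then stability has to be expressed through the energy
\[
\mathcal E(w;B):=\frac{c_d}4\iint_{(\R^d\times\R^d)\setminus(B^c\times B^c)}\frac{|w(x)-w(z)|^2}{|x-z|^{d+1}}\,dx\,dz+\int_BF(w)\,dx,\qquad F'=f.
\]
The form in which it is used in \cite[Lemma 2.2]{FS} is this one.
\begin{enumerate}
\item[(S$'$)] Let $\eta$ be Lipschitz with compact support in a ball $B$, let $e\in\mathbb S^{d-1}$, and set $u_t:=u\circ(\mathrm{id}+t\eta e)^{-1}$. Then both $w=\max\{u,u_t\}$ and $w=\min\{u,u_t\}$ satisfy $\mathcal E(w;B)\ge\mathcal E(u;B)-o(t^2)$ as $t\to0$.
\end{enumerate}
In all the statements below, ``stable'' may be read in either sense.

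\subsection{Results of the paper}
Our purpose is to give a direct proof of the following result.

\begin{theorem}[Figalli--Serra]\label{thm}
Let $f\in C^{0,\alpha}([-1,1])$ with $\alpha>0$, and let $u$ be a stable solution of \eqref{eq} in $\R^3$. Then there are $e\in\mathbb S^2$ and a nondecreasing stable solution $\phi$ of \eqref{eq} in $\R$ such that $u(x)=\phi(e\cdot x)$.
\end{theorem}

Let $U=U(x,y)$ be the bounded harmonic extension of $u$ to $\R^4_+$. Given any $e\in\mathbb S^2$ and any compactly supported Lipschitz function $\eta=\eta(x)$ on $\R^3$, we set
\[
v:=\partial_eu,\qquad V:=\partial_eU,\qquad Q(\eta):=\int_{\R^4_+}V^2|\nabla\eta|^2\,dx\,dy.
\]
The quantity $Q(\eta)$ is the error produced by the cutoff $\eta$ in the stability inequality, and the theorem follows once it can be made small. This is done with the next estimate, in which the same cutoff appears on both sides.

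\begin{proposition}\label{prop}
Let $u$ be as in Theorem \ref{thm}. Let $\eta:\R^3\to[0,1]$ be Lipschitz and compactly supported, with $|\nabla\eta(x)|\le1/|x|$. Then
\begin{equation}\label{weighted}
\int_{B_R\times(0,\infty)}\eta\,V^2\,dx\,dy\le C\Bigl(1+\sqrt{Q(\eta)}\Bigr)R^2\log R\qquad\mbox{for all }R\ge2,
\end{equation}
where $C$ depends only on $f$.
\end{proposition}

If $\eta=\zeta^2$, then $Q(\eta)=4\int\eta V^2|\nabla\zeta|^2$. Thus \eqref{weighted} bounds $Q(\eta)$ in terms of its own square root, and the argument closes at once.

\subsection{Relation with earlier proofs}
The proof in \cite{FS} has three stages, each with its own cutoff. First, a $BV$ estimate, an interpolation inequality based on \cite{FJ}, and a covering lemma of Simon bound the $H^{1/2}$ energy in $B_R$ by $CR^2\log^2R$. Next, an iteration over scales improves this to $CR^2\log R$. Finally, a $\log\log$ cutoff gives the symmetry. Gui and Li \cite{GL} found an elementary proof of the interpolation inequality, and the first stage was extended to other powers of the Laplacian in \cite{GL,CCS}. We know of no earlier proof that avoids this scheme. Here only the last cutoff is used, and neither energy bound is needed.

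Our ingredients are variants of known ones. Bounding the product of $\int v_+$ and $\int v_-$ by stability, and then $\int|v|$ by the divergence theorem, is the idea of Cinti, Serra, and Valdinoci \cite{CSV}, which builds on the domain variations of Savin and Valdinoci \cite{SV}. A version using the second variation and the extension appears in \cite{CFS}. Test functions built from the modulus of a derivative go back to Sternberg and Zumbrun \cite{SZ}; see \cite{SiV} for boundary reactions. Passing from $BV$ to the energy at the cost of one logarithm, and the $\log\log$ cutoff, are taken from \cite{FS}. Raising a cutoff to a power in order to absorb a term is a classical device, used for instance in \cite{SSY}. What we add is the weighted estimate \eqref{weighted}, which allows this absorption to be done at all scales together.

\subsection{Structure of the paper}
Section \ref{sect:ingr} contains two elementary lemmas. Proposition \ref{prop} is deduced from them in Section \ref{sect:prop}, and Theorem \ref{thm} in Section \ref{sect:thm}. This is the complete proof under (S). The definition of stability enters at only two places, and Section \ref{sect:rough} treats these under (S$'$).

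\section{Ingredients of the proof}\label{sect:ingr}

From now on $u$ is as in Theorem \ref{thm}, and $C$ denotes constants depending only on $f$. We may assume $\alpha<1$. We write $a_\pm:=\max\{\pm a,0\}$.

We recall two linear estimates for a bounded function $w$ on $\R^d$ and $\beta\in(0,1)$ \cite[Propositions 2.8 and 2.9]{Sil}. If $(-\Delta)^{1/2}w\in L^\infty$ then $w\in C^{0,\beta}$, and if $(-\Delta)^{1/2}w\in C^{0,\beta}$ then $w\in C^{1,\beta}$, with the corresponding bounds for the global norms. Applying them in turn gives $\|u\|_{C^{1,\alpha/2}(\R^3)}\le C$.

Let $P_y(x):=\pi^{-2}y\,(|x|^2+y^2)^{-2}$ be the Poisson kernel. Then
\[
U(\cdot,y)=P_y*u,\qquad V(\cdot,y)=P_y*v,\qquad\partial_yU(\cdot,y)=P_y*f(u).
\]
Together with the interior estimates for harmonic functions, this gives
\begin{equation}\label{grad}
|\nabla U|\le\frac C{1+y},\qquad|D^2U|\le\frac C{y^2}.
\end{equation}
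In particular $Q(\eta)$ is always finite. We shall also use the Dirichlet principle
\begin{equation}\label{dir}
[W(\cdot,0)]^2\le\int_{\R^4_+}|\nabla W|^2\qquad\mbox{for all }W\in H^1(\R^4_+).
\end{equation}

The first lemma bounds the interaction between the two signs of $v$. Set
\[
N(\xi):=c_3\iint_{\R^3\times\R^3}\frac{\xi_+(x)\,\xi_-(z)}{|x-z|^4}\,dx\,dz.
\]
Expanding the squares, for $\xi$ Lipschitz with compact support we find
\begin{equation}\label{split}
[\xi]^2=[\xi_+]^2+[\xi_-]^2+2N(\xi)=[\,|\xi|\,]^2+4N(\xi).
\end{equation}

\begin{lemma}\label{lem:stab}
For every compactly supported Lipschitz function $\eta\ge0$ on $\R^3$,
\[
N(\eta v)\le Q(\eta).
\]
\end{lemma}

\begin{proof}[Proof under {\rm(S)}]
By mollification, (S) holds for compactly supported Lipschitz functions. Since $v$ need not be Lipschitz, we use $v_\eps:=V(\cdot,\eps)$ and test with $|\eta v_\eps|$. By \eqref{split},
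\[
4N(\eta v_\eps)\le[\eta v_\eps]^2+\int_{\R^3}f'(u)\eta^2v_\eps^2.
\]
Now $|\nabla(\eta V)|^2=V^2|\nabla\eta|^2+\nabla V\cdot\nabla(\eta^2V)$ and $V$ is harmonic. Hence \eqref{dir} and an integration by parts, justified by \eqref{grad}, give
\[
[\eta v_\eps]^2\le\int_{\{y>\eps\}}|\nabla(\eta V)|^2\le Q(\eta)-\int_{\R^3}\eta^2v_\eps\,\partial_yV(\cdot,\eps).
\]
As $\eps\downarrow0$ we have $v_\eps\to v$ uniformly, and $\partial_yV(\cdot,\eps)=\partial_e(P_\eps*f(u))\to f'(u)v$ in $L^1_{\rm loc}$.\footnote{Take $\chi\in C^\infty_c(\R^3)$ equal to $1$ near a given compact set. Then $\chi f(u)\in W^{1,1}(\R^3)$, while the bounded function $(1-\chi)f(u)$ contributes $O(\eps)$ on that set.} So the two integrals over $\R^3$ cancel in the limit, and Fatou's lemma yields $4N(\eta v)\le Q(\eta)$.
\end{proof}

The second lemma does not use the equation.

\begin{lemma}\label{lem:L1}
Let $\psi\ge0$ be Lipschitz with compact support in $\R^3$, and let $A_\pm:=\int\psi v_\pm$. Then, for every $y>0$,
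\[
\int_{\R^3}\psi\,|V(\cdot,y)|\le2\sqrt{A_+A_-}+5\|\nabla\psi\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We move $\psi$ inside the convolution:
\[
\psi(x)V(x,y)=\bigl(P_y*\partial_e(\psi u)\bigr)(x)+\int_{\R^3}\partial_eP_y(z)\bigl(\psi(x)-\psi(x-z)\bigr)u(x-z)\,dz.
\]
Since $|u|\le1$, the first term on the right has $L^1$ norm at most $A_++A_-+\|\nabla\psi\|_{L^1}$. The second has $L^1$ norm at most $3\|\nabla\psi\|_{L^1}$, because $\|\psi-\psi(\cdot-z)\|_{L^1}\le|z|\,\|\nabla\psi\|_{L^1}$ and $\int|z||\nabla P_y|=-\int z\cdot\nabla P_y=3$. Finally,
\[
A_++A_-\le2\sqrt{A_+A_-}+|A_+-A_-|,\qquad|A_+-A_-|=\Bigl|\int u\,\partial_e\psi\Bigr|\le\|\nabla\psi\|_{L^1}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sect:prop}

Write $Q=Q(\eta)$. We apply Lemma \ref{lem:L1} to $\psi(x):=\eta(x)\min\{1,(2-|x|/R)_+\}$. This function equals $\eta$ in $B_R$, vanishes outside $B_{2R}$, and satisfies
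\[
0\le\psi\le\eta,\qquad\|\nabla\psi\|_{L^1}\le\int_{B_{2R}}\Bigl(\frac1{|x|}+\frac1R\Bigr)dx\le CR^2.
\]
Since $|x-z|\le4R$ for $x,z\in B_{2R}$, Lemma \ref{lem:stab} gives $A_+A_-\le CR^4N(\eta v)\le CR^4Q$. Therefore
\[
\int_{B_R}\eta\,|V(\cdot,y)|\le C\bigl(1+\sqrt Q\bigr)R^2\qquad\mbox{for all }y>0.
\]
We now use $|V|\le C/(1+y)$, on one factor of $V^2$ when $y<R$ and on both factors when $y>R$:
\begin{align*}
\int_{B_R\times(0,\infty)}\eta V^2&\le C\bigl(1+\sqrt Q\bigr)R^2\int_0^R\frac{dy}{1+y}+CR^3\int_R^\infty\frac{dy}{y^2}\\
&\le C\bigl(1+\sqrt Q\bigr)R^2\log R.
\end{align*}
This is \eqref{weighted}.\qed

\section{Proof of Theorem \ref{thm}}\label{sect:thm}

\noindent
- {\em Step 1: for each $e\in\mathbb S^2$, the function $v=\partial_eu$ does not change sign.}
Given an integer $n\ge6$, let
\[
\zeta(x):=\begin{cases}
1&\mbox{for }|x|\le2,\\
\bigl(1-\frac1n\log_2\log_2|x|\bigr)_+&\mbox{for }|x|\ge2,
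\end{cases}
\qquad\eta_n:=\zeta^2,\qquad Q_n:=Q(\eta_n).
\]
The gradient of $\zeta$ vanishes unless $2\le|x|\le2^{2^n}$, and there
\[
|\nabla\zeta(x)|\le\frac3{n\,|x|\log_2|x|}.
\]
In particular Proposition \ref{prop} applies to $\eta_n$. Using it with $R=2^{k+1}$ on each annulus $\{2^k\le|x|<2^{k+1}\}$, we obtain
\begin{align*}
Q_n=4\int_{\R^4_+}\eta_nV^2|\nabla\zeta|^2
&\le\sum_{k=1}^{2^n}\frac C{n^2k^24^k}\int_{B_{2^{k+1}}\times(0,\infty)}\eta_nV^2\\
&\le\frac{C(1+\sqrt{Q_n})}{n^2}\sum_{k=1}^{2^n}\frac1k\ \le\ \frac Cn\bigl(1+\sqrt{Q_n}\bigr).
\end{align*}
As $Q_n$ is finite, Young's inequality gives $Q_n\le C/n$. Since $\eta_n\to1$ pointwise, Fatou's lemma and Lemma \ref{lem:stab} show that $N(v)\le\liminf_nQ_n=0$. Hence $v_+\equiv0$ or $v_-\equiv0$.

\medskip\noindent
- {\em Step 2: symmetry.}
Suppose that $\nabla u/|\nabla u|$ takes two different values $a$ and $b$ on $\{\nabla u\ne0\}$. Then $(a-b)\cdot a>0>(a-b)\cdot b$, so the derivative of $u$ in the direction of $a-b$ changes sign, contrary to Step 1. Thus $\nabla u=|\nabla u|\,e$ for a fixed $e\in\mathbb S^2$, and $u(x)=\phi(e\cdot x)$ with $\phi$ nondecreasing.

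\medskip\noindent
- {\em Step 3: the profile.}
Choose coordinates $x=(x_1,x')$ with $x_1=e\cdot x$. Since $c_3\int_{\R^2}|x|^{-4}dx'=c_1x_1^{-2}$, the function $\phi$ solves \eqref{eq} in $\R$. Take $\xi\in C^2_c(\R)$ and $\chi\in C_c^\infty(\R^2)$ with $\|\chi\|_{L^2}=1$, and test (S) with $\lambda^{-1}\xi(x_1)\chi(x'/\lambda)$. By Plancherel's identity and the inequality $|p|\le|p_1|+|p'|$ for the frequency variable,
\[
0\le[\xi]^2+\lambda^{-1}\|\xi\|_{L^2}^2[\chi]^2+\int_\R f'(\phi)\xi^2.
\]
Letting $\lambda\to\infty$, we see that $\phi$ satisfies (S).\qed

\section{Nonlinearities without a derivative}\label{sect:rough}

Condition (S) was used only to prove Lemma \ref{lem:stab} and the stability of $\phi$. We now prove both with (S$'$) in its place.

\begin{proof}[Proof of Lemma \ref{lem:stab} under {\rm(S$'$)}]
Fix a ball $B$ containing the support of $\eta$. If $\xi$ is Lipschitz and supported in $B$, with $|u+\xi|\le1$, then \eqref{eq} gives
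\[
I(\xi):=\mathcal E(u+\xi;B)-\mathcal E(u;B)=\frac12[\xi]^2+\int_B\bigl(F(u+\xi)-F(u)-f(u)\xi\bigr).
\]
By \eqref{split}, $I(\xi)=I(\xi_+)+I(-\xi_-)+N(\xi)$. For $\xi_t:=u_t-u$, condition (S$'$) therefore yields
\begin{equation}\label{NI}
N(\xi_t)\le I(\xi_t)+o(t^2).
\end{equation}

Let $\Psi_t:=\mathrm{id}+t\eta e$, $U_t(x,y):=U(\Psi_t^{-1}(x),y)$, and
\[
J(t):=\frac12\int_{B\times(0,\infty)}|\nabla U_t|^2+\int_BF(u_t).
\]
By \eqref{grad}, $J(t)$ is finite and $U_t-U\in H^1(\R^4_+)$. Green's formula gives $\int\nabla U\cdot\nabla(U_t-U)=-\int_Bf(u)\xi_t$, so \eqref{dir} applied to $U_t-U$ shows that $I(\xi_t)\le J(t)-J(0)$.

The map $\Psi_t$ preserves $B$ and has Jacobian $1+t\partial_e\eta$, and
\[
(\nabla U_t)(\Psi_t(x),y)=\nabla U-\frac{tV\nabla\eta}{1+t\partial_e\eta}.
\]
Changing variables, we find a number $b$ independent of $t$ such that
\[
J(t)-J(0)=bt+\frac{t^2}2\int_{\R^4_+}\frac{V^2|\nabla\eta|^2}{1+t\partial_e\eta}.
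\]
Adding \eqref{NI} for $t$ and $-t$ thus gives $N(\xi_t)+N(\xi_{-t})\le t^2Q(\eta)+o(t^2)$. Now $\xi_t/t\to-\eta v$ pointwise, and $N(s\xi)=s^2N(\xi)$ for all $s\in\R$. By Fatou's lemma, $2N(\eta v)\le Q(\eta)$.
\end{proof}

\begin{proof}[Proof that $\phi$ satisfies {\rm(S$'$)}]
This holds for every nondecreasing solution in $\R$. The computation expresses the known convexity of the logarithmic interaction along displacements, in the sense of \cite{McC}.

Since $\phi$ is monotone, the two competitors in (S$'$) have the form $\phi\circ\Psi^{-1}$ with $\Psi=\mathrm{id}+\theta$, where $\theta=\min\{t\eta e,0\}$ or $\theta=\max\{t\eta e,0\}$. For small $t$ we have $|\theta'|\le1/2$. Set
\[
a(x,z):=\frac{\theta(x)-\theta(z)}{x-z},\qquad\ell:=\log(1+a),
\]
so that
\[
\partial_x\partial_z\ell=\frac{\Psi'(x)\Psi'(z)}{|\Psi(x)-\Psi(z)|^2}-\frac1{|x-z|^2}.
\]
We change variables, and then integrate by parts in $x$ and in $z$:
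\begin{align*}
\mathcal E(\phi\circ\Psi^{-1};B)-\mathcal E(\phi;B)
&=\frac1{4\pi}\iint|\phi(x)-\phi(z)|^2\,\partial_x\partial_z\ell+\int F(\phi)\theta'\\
&=-\frac1{2\pi}\iint\phi'(x)\phi'(z)\,\ell-\int f(\phi)\phi'\theta.
\end{align*}
The integrals converge absolutely and there are no boundary terms, because $\theta$ has compact support, $\phi'\in L^1\cap L^\infty$, $|a|\le C_\theta/(1+|x-z|)$, and $|\partial_z\ell|\le2(|\theta'(z)|+|a|)/|x-z|$. Since $\ell\le a$ and $\phi'\ge0$, the last line is at least
\[
-\int\theta(x)\phi'(x)\Bigl(\frac1\pi\,\mathrm{p.v.}\!\int\frac{\phi'(z)}{x-z}\,dz+f(\phi(x))\Bigr)dx.
\]
The expression in parentheses is $(-\Delta)^{1/2}\phi+f(\phi)=0$, so neither competitor has less energy than $\phi$.
\end{proof}

\end{document}
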